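\documentclass[twocolumn,prd,aps,nofootinbib,amsfonts,amsmath]{revtex4-1}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\piGR}{\pi_{\rm GR}}

\begin{document}

\title{Controlling waveform model systematics for loud GW150914-like signals\\
with a few targeted simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Injections of numerical waveforms showed that model errors did not
significantly bias the parameters of GW150914, and suggested that they would at
a signal-to-noise ratio $\rho$ above 70--100. That forecast, like the refined
accuracy criteria developed since, requires the model mismatch to fall as
$\rho^{-2}$. We show that this scaling can be beaten if a few numerical
simulations are used to correct the model during the analysis. The data are
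split into independent copies of increasing loudness, and each copy selects the
simulation that corrects the model for the next. We bound the distance between
the resulting posterior and the one that exact waveforms would give. The bound
holds in Gaussian noise at finite $\rho$, for any prior, without the
linear-signal approximation. If the model error varies across parameter space no
faster, in relative terms, than the waveform itself, then $k$ simulations relax
the required mismatch to $\rho^{-2/(k+1)}$. We prove that no method achieves a
better exponent for this class of errors. With logarithmically many simulations,
a variant gives a bound for each individual source in which the contribution of
the model error is independent of $\rho$. In the staged analysis only the last
simulation has to meet the usual $\rho^{-2}$ accuracy. The results are analytic,
and their constants have not been measured for existing models.
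\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The masses and spins of the black holes that produced
GW150914~\cite{Detection} were inferred with semi-analytic waveform models.
Abbott \emph{et al.}~\cite{Systematics} tested those models by analyzing
numerical relativity (NR) signals at a signal-to-noise ratio (SNR) of
$\rho=25$. They found no significant bias, apart from some edge-on orientations
and eccentricities above about 0.05. They also estimated that biases would
appear for ordinary orientations at $\rho\sim70$--$100$. A similar binary,
GW250114, has since been observed at $\rho\approx80$~\cite{GW250114}, and future
detectors are expected to reach $\rho\sim1000$.

The usual accuracy requirement is that the noise-weighted norm of the waveform
error be less than one, or equivalently that the mismatch be less than
$1/(2\rho^2)$~\cite{FH,LOB}. Later work included the number of parameters and
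the credible level~\cite{Baird,Chatz}. The sharpest versions are due to Toubiana
and Gair~\cite{TG} and Thompson \emph{et al.}~\cite{Thompson}. They discard the
part of the error orthogonal to the model and treat each parameter separately,
assuming an approximately Gaussian likelihood. Recent applications and tests of
mismatch criteria include Refs.~\cite{Mahapatra,Clyne}. These refinements can
change the prefactor greatly, but they all retain the scaling $\rho^{-2}$.
Accordingly, Ref.~\cite{PH} calls for models three orders of magnitude better in
mismatch, and Ref.~\cite{Thompson} for mismatches below $10^{-6}$ at
$\rho\sim1000$ unless the error is favorably aligned.

Such requirements apply to a model that is fixed before the observation. One can
instead run simulations for a particular event, or compare the data directly
with a set of simulations~\cite{DirectNR,Lange,Healy}. One can also interpolate
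the model error, or marginalize over it~\cite{MG,Doctor,Pompili}. Correcting a
cheap model at the current estimate is an old idea in numerical
analysis~\cite{Stetter}, and it has been used to build asymptotically exact
samplers~\cite{Cui,Conrad}. The closest works to ours are those of Moore and
Gair~\cite{MG}, who place a Gaussian-process prior on the error, and Calvetti
\emph{et al.}~\cite{Calvetti}, who update the error iteratively. The latter
prove geometric convergence for linear Gaussian problems, to a limit that
differs from the true posterior. We know of no earlier result that determines
how accurate a nonlinear model must be, as a function of $\rho$, when a given
number of simulations is available.

Here we answer that question. The main obstacle is that simulations chosen from
the data make the corrected model depend on the noise. We remove this
dependence, without discarding any data, using Gaussian data
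splitting~\cite{RY,Leiner,Neufeld}. We then estimate the error with tools
familiar from stochastic localization and diffusion
sampling~\cite{GSV,EAM,Chen}. These ingredients are known. Our contributions are
the staged analysis, its error bounds, and a matching lower bound.

Section~\ref{sec:method} states our assumptions and defines the analysis.
Section~\ref{sec:results} contains the results, the main one being that $k$
simulations replace $\rho^{-2}$ by $\rho^{-2/(k+1)}$. Section~\ref{sec:disc}
discusses what remains open, and two appendices complete the proofs.

\section{Methodology}
\label{sec:method}

\subsection{Waveform models}
\label{sec:models}

We regard the sampled data from all detectors as a finite-dimensional real
vector, with inner product
\begin{equation}
(a|b)=\sum_{\rm det}4\,\mathrm{Re}\int
\frac{\tilde a(f)\,\tilde b^*(f)}{S_n(f)}\,df
\end{equation}
and norm $\|a\|=(a|a)^{1/2}$. The noise $n$ is Gaussian with known power
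spectral density $S_n$. Its components in an orthonormal basis are then
independent standard normal variables, and we call any such vector \emph{unit
noise}. The data are
\begin{equation}
d=g(\theta)+n,
\end{equation}
where $g(\theta)$ is the exact prediction of general relativity. The parameters
$\theta$ lie in a compact space $\Theta$ and have prior $\pi$. All waveform
families are continuous in $\theta$. The posterior that we would like to obtain
is
\begin{equation}
\piGR(\theta|d)\propto\pi(\theta)\,e^{-\|d-g(\theta)\|^2/2}.
\end{equation}

The available model is $h(\theta)$, with error $\delta=g-h$. We define
\begin{equation}
\rho^2=\E_\pi\|h\|^2,\qquad
\epsilon_0^2=\E_\pi\|\delta\|^2,
\end{equation}
together with the relative error $\eta=\epsilon_0/\rho$ and the mismatch
$\MM=\eta^2/2$. When $g$ and $h$ have equal norms, $\MM$ is one minus their
overlap at equal parameters, averaged with weight $\|h\|^2$. The usual criterion
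is $\epsilon_0<1$. To describe loud events, $\pi$ should be restricted to a
corresponding range of SNR.

\subsection{Numerical relativity corrections}
\label{sec:nr}

A simulation at a point $a\in\Theta$ gives a corrected model $h^a$. The simplest
choice is the \emph{constant correction}
\begin{equation}
h^a(\theta)=h(\theta)+\delta(a).
\label{eq:ruleA}
\end{equation}
A simulation contains more information than this. Write $\theta=(\lambda,x)$,
where $\lambda$ holds the mass ratio and spins, and $x$ holds the total mass and
the extrinsic parameters. A sufficiently long simulation at $\lambda_a$ gives
the signal for all $x$, and so allows the \emph{mode-by-mode correction}
\begin{equation}
h^a(\lambda,x)=h(\lambda,x)+\delta(\lambda_a,x).
\label{eq:ruleB}
\end{equation}

Let $h_j^a$ be the model obtained, by either rule or any other, when the $j$th
simulation is placed at $a$. It includes that simulation's numerical error. Let
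$\mathcal H$ consist of $h$ and all the $h_j^a$. Our assumption is that there
are constants $\kappa$ and $\nu_j$ such that
\begin{equation}
\|g(\theta)-h_j^a(\theta)\|\le\kappa\,\|h'(\theta)-h'(a)\|+\nu_j
\label{eq:hyp}
\end{equation}
for all $\theta,a\in\Theta$ and $h'\in\mathcal H$. In words, a correction
remains good for signals that resemble the simulated one.

For the constant correction, $h'(\theta)-h'(a)$ is the same for all $h'$.
Equation~(\ref{eq:hyp}) therefore holds, with $\nu_j$ a bound on the norm of the
numerical error, whenever
\begin{equation}
\|\delta(\theta)-\delta(a)\|\le\kappa\,\|h(\theta)-h(a)\|.
\label{eq:lip}
\end{equation}
For the mode-by-mode correction it holds with $\kappa=L/L'$ if
$\|\delta(\lambda,x)-\delta(\lambda_a,x)\|\le L|\lambda-\lambda_a|$ and every
$h'$ obeys $\|h'(\theta)-h'(a)\|\ge L'|\lambda-\lambda_a|$. In both cases
$\kappa$ is unchanged when all signals are made louder by a common factor,
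whereas $\epsilon_0$ grows in proportion to $\rho$.

\subsection{Splitting the data}
\label{sec:split}

Fix the number of simulations $k$ and a ratio $r>0$, and set
\begin{equation}
w_j=\frac{r^j}{1+r+\dots+r^k},\qquad j=0,\dots,k.
\label{eq:weights}
\end{equation}
These weights sum to one, and $w_0\le r^{-k}$. Generate independent synthetic
unit noises $z_0,\dots,z_k$ and form the copies~\cite{Neufeld}
\begin{equation}
d_j=d+\frac{z_j}{\sqrt{w_j}}-\bar z,\qquad
\bar z=\sum_i\sqrt{w_i}\,z_i.
\label{eq:copies}
\end{equation}
In each orthonormal component, $\bar z$ has variance one and has covariance one
with $z_j/\sqrt{w_j}$. The noises in $d_i$ and $d_j$ thus have covariance
$1+\delta_{ij}/w_j-1-1+1=\delta_{ij}/w_j$. Given $\theta$, the copies are
independent observations of $g(\theta)$ with spectral densities $S_n/w_j$.

No information is lost. Since $\sum_jw_jd_j=d$, for every vector $y$ we have
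\begin{equation}
\sum_jw_j\|d_j-y\|^2=\|d-y\|^2+\sum_jw_j\|d_j-d\|^2.
\label{eq:suff}
\end{equation}
The exact posterior given all the copies is therefore $\piGR(\theta|d)$.

\subsection{Bayesian parameter estimation}
\label{sec:pe}

Start with $h_0=h$. At stage $j$, compute the posterior
\begin{equation}
\pi_j(\theta)\propto\pi(\theta)
\exp\Big[-\frac12\sum_{i=0}^{j}w_i\|d_i-h_i(\theta)\|^2\Big].
\label{eq:stage}
\end{equation}
If $j<k$, choose the point $a_{j+1}$ that minimizes
\begin{equation}
\int\|h_j(\theta)-h_j(a)\|^2\,d\pi_j(\theta)
\label{eq:anchor}
\end{equation}
over $a$, breaking ties by a fixed measurable rule. This selects the template
closest to the posterior mean waveform. Run a simulation there and set
$h_{j+1}=h_{j+1}^{a_{j+1}}$. The reported posterior is $\pi_k$.

Each copy keeps the model that was assigned to it before it was examined. For
$k=0$ the procedure is the ordinary analysis. For constant corrections
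$h_j=h+c_j$, the identity~(\ref{eq:suff}) applied to $d_j-c_j$ shows that
$\pi_k$ is the ordinary posterior for the data $d-\sum_jw_jc_j$. Existing
samplers can then be used unchanged.

\section{Results}
\label{sec:results}

We compare posteriors by their total variation distance $\TV$, the largest
difference between the probabilities that they assign to any region. A bound on
$\TV$ applies to all marginal distributions at once. We write $\KL$ for the
Kullback--Leibler divergence, and use its chain rule, the data-processing
inequality and Pinsker's inequality $\TV^2\le\KL/2$~\cite{CT}.

\subsection{Accuracy of the posterior}
\label{sec:main}

Two distributions for $(\theta,d_0,\dots,d_k)$ enter the argument. In both,
$\theta$ is drawn from the prior. The actual distribution $Q$ has
$d_j=g(\theta)+\zeta_j/\sqrt{w_j}$, with independent unit noises $\zeta_j$. The
reference distribution $P$ is generated one stage at a time by
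\begin{equation}
d_j=h_j(\theta)+\zeta_j/\sqrt{w_j}.
\label{eq:P}
\end{equation}
This is well defined because $h_j$ depends only on earlier copies. Under $P$,
Eq.~(\ref{eq:stage}) is the exact posterior given $d_0,\dots,d_j$.

We measure how well each stage locates the signal by
\begin{equation}
D_j=w_j\,\E_P\|h_j(\theta)-h_j(a_{j+1})\|^2,
\label{eq:Dj}
\end{equation}
and let $D$ be any number with $\sum_{j=0}^{k-1}D_j\le kD$. It acts as an
effective number of parameters. Section~\ref{sec:D} gives values of $D$ that are
valid for every $r$ and every SNR.

\medskip\noindent
\textbf{Result 1.} \emph{Assume Eq.~(\ref{eq:hyp}), and put}
\begin{equation}
\epsilon=\sqrt{r^{-k}\epsilon_0^2+kr\kappa^2D}+\nu,\qquad
\nu^2=\sum_{j=1}^kw_j\nu_j^2.
\label{eq:eps}
\end{equation}
\emph{Then, averaging over sources and noise,}
\begin{equation}
\E_Q\,\TV(\pi_k,\piGR)^2\le1-e^{-\epsilon^2/2}.
\label{eq:tv}
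\end{equation}
\emph{If credible regions of content $p$ are formed from $\pi_k$ by any rule,
the probability $p'$ that they contain the true parameters obeys}
\begin{equation}
p\ln\frac{p}{p'}+(1-p)\ln\frac{1-p}{1-p'}\le\frac{\epsilon^2}{2}.
\label{eq:cover}
\end{equation}
\emph{The choice $r^{k+1}=\epsilon_0^2/(\kappa^2D)$ gives}
\begin{equation}
\epsilon=\sqrt{k+1}\;\epsilon_0^{\frac1{k+1}}
\big(\kappa\sqrt D\big)^{\frac k{k+1}}+\nu.
\label{eq:main}
\end{equation}

For $k=0$ we have $\epsilon=\epsilon_0$, so $\epsilon$ directly replaces the
error norm in the usual criterion. By Eq.~(\ref{eq:cover}), 90\% regions have
coverage above 86\% when $\epsilon\le0.1$ and above 78\% when $\epsilon\le0.3$.

To prove Result~1, condition on $\theta$ and the earlier copies. Under $P$ and
$Q$, the copy $d_j$ is then Gaussian with the same covariance, and with means
$h_j(\theta)$ and $g(\theta)$. The chain rule gives the identity
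\begin{equation}
2\,\KL(P\|Q)=\sum_{j=0}^kw_j\,\E_P\|g(\theta)-h_j(\theta)\|^2.
\label{eq:chain}
\end{equation}
The expectation is under $P$, where the models are exact. This is why we never
need to analyze a biased intermediate posterior.

The term $j=0$ equals $w_0\epsilon_0^2$. For $j\ge1$ we use Eq.~(\ref{eq:hyp})
with $a=a_j$ and $h'=h_{j-1}$. Minkowski's inequality and $w_j=rw_{j-1}$ yield
\begin{equation}
\sqrt{2\,\KL(P\|Q)}\le
\Big(w_0\epsilon_0^2+r\kappa^2\sum_{j=0}^{k-1}D_j\Big)^{1/2}+\nu\le\epsilon.
\label{eq:klbound}
\end{equation}
The event that the credible region contains $\theta$ has probability $p$ under
$P$ and $p'$ under $Q$. Data processing then gives Eq.~(\ref{eq:cover}).

Next let $y=(d_0,\dots,d_k)$, with marginal densities $f_P(y)$ and $f_Q(y)$, and
let $B(y)=\int\sqrt{d\pi_k\,d\piGR}$. The conditional distributions of $\theta$
given $y$ are $\pi_k$ under $P$ and $\piGR$ under $Q$. By the Cauchy--Schwarz
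and Jensen inequalities,
\begin{align}
(\E_QB^2)^{1/2}&\ge\int\sqrt{f_Pf_Q}\,B\,dy\nonumber\\
&=\E_P\sqrt{dQ/dP}\ \ge\ e^{-\KL(P\|Q)/2}.
\end{align}
For any two densities, $|f-f'|=|\sqrt f-\sqrt{f'}|(\sqrt f+\sqrt{f'})$, so
Cauchy--Schwarz also gives $\TV^2\le1-B^2$. Together with
Eq.~(\ref{eq:klbound}), this proves Eq.~(\ref{eq:tv}). Finally, the stated $r$
makes $r^{-k}\epsilon_0^2=r\kappa^2D$, which gives Eq.~(\ref{eq:main}).

\subsection{Effective number of parameters}
\label{sec:D}

For a model $h'$, a source $\theta$ and unit noise $\zeta$, let
\begin{equation}
W=\sup_{a:\,h'(a)\ne h'(\theta)}
\frac{\big|\big(\zeta\,\big|\,h'(a)-h'(\theta)\big)\big|}{\|h'(a)-h'(\theta)\|}.
\label{eq:W}
\end{equation}
Let $D_*$ be the supremum of $\E W^2$ over $\theta$ and $h'\in\mathcal H$. It is
finite, being at most the dimension of the space spanned by the template
differences. It depends only on their directions, so it does not change when all
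signals are made louder. In Appendix~\ref{app:D} we prove three bounds:
\begin{itemize}
\item[(a)] One may always take $D=4D_*$.
\item[(b)] If the templates of each model form a convex subset of an
$n_p$-dimensional affine space, as in the linear-signal approximation, one may
take $D=n_p$.
\item[(c)] Suppose that $\Theta$ can be divided into $N$ cells, on each of which
every model in $\mathcal H$ stays within distance 1 of its value at a fixed
point of the cell. Then one may take $kD=4\ln N+2$.
\end{itemize}
Bounds (a) and (c) allow degenerate and multimodal posteriors. Using (c) in
Eq.~(\ref{eq:eps}), with $r=2$ and $k\ge2\log_2(\epsilon_0/\kappa)$, we obtain
\begin{equation}
\epsilon\le\kappa\sqrt{5+8\ln N}+\nu.
\label{eq:log}
\end{equation}
For uniformly Lipschitz models with $n_p$ parameters, $N=O(\rho^{n_p})$. The
first term then grows only as $\sqrt{\ln\rho}$.

\subsection{Required mismatch}
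\label{sec:mismatch}

We now verify Eq.~(\ref{eq:lip}) for regular models. Let $\Theta$ be a box in
$n_p$ coordinates, some of which may be periodic. Let $h=\rho\hat h$, where
$\hat h$ is fixed, continuously differentiable and one-to-one, with a
nonsingular Fisher matrix. Then there is a $\gamma>0$ such that
\begin{equation}
\|\hat h(\theta)-\hat h(a)\|\ge\gamma\,|\theta-a|.
\end{equation}
Otherwise there would be pairs of points along which
$\|\hat h(\theta)-\hat h(a)\|/|\theta-a|\to0$. By compactness and injectivity, a
subsequence of pairs would converge to a single point. A limiting direction of
separation would then be a null vector of the Fisher matrix. With constant
corrections, $D=4D_*$ depends only on $\hat h$.

First consider an error of fixed shape, $\delta=\rho\eta f$, where $f$ is any
function with Lipschitz constant $L_f$ and $\E_\pi\|f\|^2=1$. Then
Eq.~(\ref{eq:lip}) holds with $\kappa=C\eta$, where $C=L_f/\gamma$ is
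independent of $\rho$ and $\eta$. Equation~(\ref{eq:main}) becomes
$\epsilon=\eta\rho_k+\nu$, with
\begin{equation}
\rho_k=\sqrt{k+1}\,\big(C\sqrt D\big)^{\frac k{k+1}}\rho^{\frac1{k+1}}.
\label{eq:rhok}
\end{equation}
The model error thus enters the bound as it would in an ordinary analysis at SNR
$\rho_k$. Its contribution is below one when
\begin{equation}
\MM<\frac{\rho^{-2/(k+1)}}{2(k+1)\,(C^2D)^{k/(k+1)}}.
\label{eq:criterion}
\end{equation}
This is the usual criterion for $k=0$. A single simulation changes $\rho^{-2}$
to $\rho^{-1}$.

There is still a gain if the shape of the error is not fixed. Suppose only that
$\|\delta\|\le\rho\bar\eta$ everywhere and that
$\|\partial_i^2\delta\|\le\rho\Gamma$. The second condition holds if $g/\rho$
and $h/\rho$ have bounded second derivatives. Taylor's theorem over a coordinate
step $s$, no longer than half the shortest side of the box, gives
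\begin{equation}
\|\partial_i\delta\|\le\rho\,(2\bar\eta/s+\Gamma s/2).
\end{equation}
For small $\bar\eta$ we may take $s=2\sqrt{\bar\eta/\Gamma}$, as in Landau's
inequality, so that $\kappa=2\sqrt{n_p\Gamma\bar\eta}/\gamma$ is admissible. By
Eq.~(\ref{eq:main}), $(\epsilon-\nu)^{k+1}$ is then at most a constant times
$\rho\bar\eta^{1+k/2}$. A worst-case mismatch $\bar\eta^2/2$ of order
$\rho^{-4/(k+2)}$ therefore suffices.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
 & & \multicolumn{3}{c}{$C=1$} & \multicolumn{3}{c}{$C=3$}\\
$\rho$ & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=1$ & $k=2$ & $k=3$\\
\hline
80   & 78  & 800 & 1400 & 1800 & 260 & 340 & 350\\
300  & 5.5 & 210 & 610  & 940  & 71  & 140 & 180\\
1000 & 0.5 & 64  & 270  & 510  & 21  & 63  & 99\\
\end{tabular}
\end{ruledtabular}
\caption{Model mismatch allowed by Eq.~(\ref{eq:criterion}), in units of
$10^{-6}$ and rounded down. We take $D=15$, the linear-model value for a
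quasi-circular binary. The values of $C$ and $D$ are illustrative inputs and
have not been measured.}
\label{tab:mismatch}
\end{table}

Table~\ref{tab:mismatch} evaluates Eq.~(\ref{eq:criterion}). At $\rho=1000$,
three simulations relax the requirement by a factor of about 1000 for $C=1$ and
200 for $C=3$. We can also compare with the forecast of
Ref.~\cite{Systematics}. For one simulation, $\rho=\rho_1^2/(2C\sqrt D)$. With
$D=15$, the model error budget that an ordinary analysis reaches at SNR 70--100
is then reached at about 630--1300 for $C=1$, or 210--430 for $C=3$.

\subsection{Optimality of the exponent}
\label{sec:lower}

Consider errors that satisfy Eq.~(\ref{eq:lip}) and $\|\delta\|\le\kappa\|h\|$,
with exact simulations. For fixed $k$ and $D$, Result~1 gives an accurate
posterior whenever $\kappa^{k+1}\rho$ is small. No method can guarantee one when
this quantity is large.

\medskip\noindent
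\textbf{Result 2.} \emph{Let $k\ge0$, $0<\kappa\le1$ and}
\begin{equation}
\kappa^{k+1}\bar\rho\ge9\,[25(k+1)]^{k+1}.
\label{eq:lowercond}
\end{equation}
\emph{There exist a finite parameter space with uniform prior, a model with
$\bar\rho/\sqrt2\le\|h\|\le\bar\rho$ and $D_*\le k+1$, and a finite set of
candidate true families $g$, with the following properties. Every candidate
satisfies Eq.~(\ref{eq:lip}) and $\|\delta\|\le\kappa\|h\|$. Any procedure that
evaluates $g$ exactly at $k$ points and reports a distribution $\mu$ has}
\begin{equation}
\E\,\TV(\mu,\piGR)>0.9
\end{equation}
\emph{for at least one candidate. The points may be chosen adaptively, at
random, and using all the data.}
\medskip

The proof is in Appendix~\ref{app:lower}. It shows that the exponent in
Eq.~(\ref{eq:criterion}) cannot be improved over this class. We do not claim
that the constants are optimal, and errors with more structure may allow faster
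convergence.

\subsection{Individual sources}
\label{sec:pointwise}

Result~1 averages over the prior, while an injection study fixes the source. A
variant of the analysis gives a guarantee for every fixed source, and also
removes the logarithm from Eq.~(\ref{eq:log}).

Draw one synthetic unit noise $z$ and set $c_0=0$. For $j=1,\dots,k$, let $a_j$
minimize $\|d+z-c_{j-1}-h(a)\|$, and let $c_j$ be the simulated value of
$\delta(a_j)$. Then analyze $d-c_k$ with the original model. This is defect
correction~\cite{Stetter} carried out on a noisier copy of the data.

\medskip\noindent
\textbf{Result 3.} \emph{Suppose that Eq.~(\ref{eq:hyp}) holds for constant
corrections, with $\kappa<1/2$ and all $\nu_j\le\bar\nu$. For every $\theta$,
the distributions of $d-c_k$ and of $h(\theta)+n$ are within total variation
distance $\epsilon_\theta/2$, where}
\begin{equation}
\epsilon_\theta=\sqrt2\,(2\kappa)^k\|\delta(\theta)\|
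+\frac{4\kappa\sqrt{D_*}+\sqrt2\,\bar\nu}{1-2\kappa}.
\label{eq:pointwise}
\end{equation}

Any outcome of the analysis, such as a credible interval missing the true mass,
thus has nearly the same probability as it would if the model were exact. The
first term becomes negligible after $O(\ln\rho)$ simulations. The remaining
contribution of the model error does not depend on $\rho$.

For the proof we use a standard least-squares estimate. Suppose that $a$
minimizes $\|h'(\theta)+\sigma\zeta+e-h'(a)\|$, where $e$ may depend on $\zeta$,
and put $\Delta=h'(a)-h'(\theta)$. Comparison with the choice $a=\theta$ gives
$\|\Delta\|^2\le2(\sigma\zeta+e|\Delta)$, and hence
\begin{equation}
\|\Delta\|\le2\sigma W+2\|e\|.
\label{eq:ls}
\end{equation}

The vectors $\zeta_\pm=(n\pm z)/\sqrt2$ are independent unit noises. With
$e_j=\delta(\theta)-c_j$, the data fitted at step $j$ are
$h(\theta)+\sqrt2\,\zeta_++e_{j-1}$. Equations~(\ref{eq:hyp}) and~(\ref{eq:ls})
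imply
\begin{equation}
\|e_j\|\le2\kappa\|e_{j-1}\|+2\sqrt2\,\kappa W+\bar\nu,
\end{equation}
with $W$ evaluated on $\zeta_+$. Iterating, and then applying Minkowski's
inequality, gives $2\,\E\|e_k\|^2\le\epsilon_\theta^2$. Now
\begin{equation}
d-c_k=h(\theta)+e_k+(\zeta_++\zeta_-)/\sqrt2,
\end{equation}
and $e_k$ is independent of $\zeta_-$. Given $\zeta_+$, the vectors $d-c_k$ and
$h(\theta)+n$ are Gaussian with variance $1/2$ per component, and their means
differ by $e_k$. Their divergence is $\|e_k\|^2$. By convexity, the divergence
after averaging over $\zeta_+$ is at most $\epsilon_\theta^2/2$. Pinsker's
inequality completes the proof.

\subsection{Inclination, higher modes and eccentricity}
\label{sec:missing}

The biases found in Ref.~\cite{Systematics} arose from incomplete physics in the
models. A model that omits harmonics can assign the same template to two
orientations with different true signals. Equation~(\ref{eq:lip}) then fails, so
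constant corrections, and with them Result~3, are of limited use. Result~1
should instead be used with the mode-by-mode correction. That correction is
exact at $\lambda_a$ for all inclinations and polarizations, up to numerical
error, so only the variation of the error with mass ratio and spins remains.
Moreover, the step from Eq.~(\ref{eq:chain}) to Eq.~(\ref{eq:klbound}) needs
Eq.~(\ref{eq:hyp}) only in root mean square under $P$. Rare orientations with
large errors therefore count in proportion to their prior weight.

Eccentricity is different if the model is quasi-circular, because such a model
cannot select the eccentricity to simulate. The neglected part of the signal
then enters $\nu_j$ and grows with $\rho$. We do not improve the eccentricity
limit of Ref.~\cite{Systematics} for those models. For a model that includes
eccentricity, it is simply part of $\lambda$.

\subsection{Effect of detector noise and selection}

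Our bounds average over Gaussian noise exactly and do not rely on zero-noise
injections. They do require the correct $S_n$, since the independence of the
copies depends on it. Glitches and calibration errors are not covered.

Selection can be included in Eq.~(\ref{eq:tv}) because $\TV^2$ is nonnegative.
For any condition $A$ on the source or the data, such as passing a detection
threshold,
\begin{equation}
\E_Q\big[\TV(\pi_k,\piGR)^2\,\big|\,A\big]\le
\frac{1-e^{-\epsilon^2/2}}{Q(A)}.
\end{equation}
For a prior restricted to loud sources, detection is almost certain and the
bound is essentially unchanged.

\subsection{Effect of numerical errors}
\label{sec:numerr}

Write $\nu_j^2=2\rho^2\MM_j$, so that $\MM_j$ measures the numerical error of
the $j$th simulation as a mismatch. Then
\begin{equation}
\nu^2=2\sum_{j=1}^kw_j\rho^2\,\MM_j.
\end{equation}
Each simulation in the staged analysis is tested only at the SNR $\rho\sqrt{w_j}$
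of its own copy. For the entry $\rho=1000$, $k=3$, $C=1$ of
Table~\ref{tab:mismatch}, the uncorrected model is used at SNR 15 and the three
simulations at about 60, 240 and 970.

The last simulation must still have a mismatch of order $\rho^{-2}$, and this is
a real restriction. The bound of $3\times10^{-4}$ quoted in
Ref.~\cite{Systematics} corresponds to $\nu\approx2$ at $\rho=80$. The median
difference between resolutions in the third SXS catalog is of similar
size~\cite{SXS}. The gain is that the highest accuracy is needed for one
simulation per loud event, and is not needed for a model or catalog covering the
whole parameter space.

\section{Discussion}
\label{sec:disc}

The injection study of GW150914 gave evidence against bias for a finite set of
sources at one SNR, and forecast an SNR at which the models would fail. We have
shown that targeted simulations can raise that limit by a power, with a
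guarantee on the full posterior. Under Eq.~(\ref{eq:hyp}) with
$\kappa\propto\eta$, a model that is adequate up to SNR $\rho_0$ on its own is
adequate up to an SNR proportional to $\rho_0^{k+1}$ after $k$ sufficiently
accurate simulations. This exponent is the best possible for Lipschitz errors.

The criteria of Refs.~\cite{TG,Thompson} remain the appropriate tools for
predicting the bias of an uncorrected model. They can be less demanding than our
bound at moderate SNR, because we do not discard the orthogonal part of the
error. For an error of fixed shape, however, any nonzero bias that they predict
grows as $\rho$ in units of the statistical error. The model term in
Eq.~(\ref{eq:main}) grows at most as $\rho^{1/(k+1)}$.

We have not reanalyzed GW150914 or run any simulations. For the models of 2016,
with mismatches near 0.5\%, $\epsilon_0$ is about 2.5 at SNR 25. Our bounds are
weak there and do not replace the injections of Ref.~\cite{Systematics}. Their
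value lies in louder signals and more accurate models.

The main open quantity is $\kappa^2D$ for existing models. It could be much
larger than Table~\ref{tab:mismatch} assumes if the error varies quickly along
poorly measured spin directions. It can be estimated without new NR simulations
by letting a surrogate stand in for $g$ and evaluating Eq.~(\ref{eq:chain}).
Such a study would show whether the cost of running $k$ simulations in sequence
is already justified for events like GW250114.

\appendix

\section{Bounds on the effective number of parameters}
\label{app:D}

We work under $P$ and condition on $d_0,\dots,d_{j-1}$. The model $h_j$ is then
fixed, $\theta$ has distribution $\pi_{j-1}$ (with $\pi_{-1}=\pi$), and $d_j$ is
given by Eq.~(\ref{eq:P}). By Eq.~(\ref{eq:anchor}), $h_j(a_{j+1})$ has the
smallest mean-square error among all estimates of $h_j(\theta)$ that are
themselves templates.

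For (a), compare it with the template closest to $d_j$. Equation~(\ref{eq:ls}),
with $\sigma=w_j^{-1/2}$ and $e=0$, bounds the mean-square error of that
template by $4D_*/w_j$. Hence $D_j\le4D_*$.

For (b), convexity implies that the posterior mean waveform is a template, so it
equals $h_j(a_{j+1})$. The posterior mean has the smallest mean-square error of
all estimates. The orthogonal projection of $d_j$ onto the affine space has
mean-square error $n_p/w_j$. Hence $D_j\le n_p$.

For (c), we use the following theorem~\cite{GSV}. Let $X$ be a random vector
with finite second moment, let $\zeta$ be independent unit noise, and let
$Y_s=\sqrt s\,X+\zeta$. Then the mutual information, in nats, is
\begin{equation}
I(X;Y_w)=\frac12\int_0^wV(s)\,ds,
\end{equation}
where $V(s)=\E\|X-\E[X|Y_s]\|^2$. The function $V$ is nonincreasing, because
noise can always be added to an observation. Thus $wV(w)\le2I(X;Y_w)$.

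Take $X=h_j(\theta)$ and $w=w_j$. A template drawn from the posterior has
mean-square error $2V(w_j)$, and $h_j(a_{j+1})$ does at least as well. Averaging
over the earlier copies gives
\begin{equation}
D_j\le4\,I(\theta;d_j\,|\,d_0,\dots,d_{j-1}).
\end{equation}
By the chain rule, $\sum_jD_j\le4I(\theta;y)$, with $y=(d_0,\dots,d_k)$.

Let $\theta_c$ be the chosen point of the cell containing $\theta$, and let
$P_\theta$ be the distribution of $y$ given $\theta$. Mutual information is at
most the average divergence from any fixed distribution. Applying this within
each cell gives
\begin{align}
I(\theta;y)&=I(\theta_c;y)+I(\theta;y\,|\,\theta_c)\nonumber\\
&\le\ln N+\E\,\KL(P_\theta\|P_{\theta_c})\nonumber\\
&=\ln N+\frac12\sum_jw_j\,\E_P\|h_j(\theta)-h_j(\theta_c)\|^2.
\end{align}
The last term is at most $1/2$, which proves (c).

\section{Lower bound for a fixed number of simulations}
\label{app:lower}

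We construct an error with $k+1$ nested scales, arranged so that each simulation
is likely to resolve only one of them. The argument adapts pointer chasing from
communication complexity~\cite{NW}.

Let $m=25(k+1)$. The parameter is a string $\theta=(u_0,\dots,u_k)$ of
independent digits, each uniform on $\{0,\dots,m-1\}$. Choose orthonormal vectors
$\hat e_{-1},\dots,\hat e_k$ and scales
\begin{equation}
b_j=\frac{\bar\rho}{\sqrt2}\Big(\frac\kappa m\Big)^{j+1},\qquad j=-1,\dots,k.
\end{equation}
To every string of length $j$, for $0\le j\le k$, attach an offset
$s_j\in\{0,\dots,m-1\}$. Define
\begin{align}
h(\theta)&=b_{-1}\hat e_{-1}+\sum_{j=0}^kb_ju_j\,\hat e_j,\\
\delta(\theta)&=\sum_{j=0}^kb_j\,s_j(u_0,\dots,u_{j-1})\,\hat e_j.
\end{align}
Each table of offsets defines one candidate $g=h+\delta$. Its component along
$\hat e_j$, for $j\ge0$, is $b_jv_j$, where $v_j=u_j+s_j(u_0,\dots,u_{j-1})$.

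We first check the hypotheses. Summing a geometric series gives, for $j\ge-1$,
\begin{equation}
(m-1)^2\sum_{i>j}b_i^2\le\frac{(m-1)^2\kappa^2}{m^2-\kappa^2}\,b_j^2
\le\kappa^2b_j^2.
\label{eq:geom}
\end{equation}
The case $j=-1$ shows that $\bar\rho/\sqrt2\le\|h\|\le\bar\rho$ and
$\|\delta\|\le\kappa\|h\|$. If two strings first differ at digit $j$, their
templates are at least $b_j$ apart. Their offsets agree up to and including
index $j$, so by Eq.~(\ref{eq:geom}) their errors are at most $\kappa b_j$
apart. This is Eq.~(\ref{eq:lip}). The template differences span $k+1$
dimensions, so $D_*\le k+1$ for constant corrections.

Next we show that the exact posterior is concentrated on the true string.
Equation~(\ref{eq:lowercond}) gives $b_k>6$. Rounding the component of $d$ along
$\hat e_k$ to a multiple of $b_k$ therefore recovers $v_k$ except with
probability below $0.0027$. For the other components, Chebyshev's inequality and
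$b_j>6\times25^{k-j}$ bound the total failure probability by $0.0002$. Knowing
the offsets, one obtains $u_0,u_1,\dots$ in turn from the $v_j$. Some estimate
thus equals $\theta$ with probability above $0.997$. A draw from $\piGR$ has the
same joint distribution with $d$ as $\theta$ does, so it equals that estimate
with the same probability. Consequently it equals $\theta$ with probability
above $0.994$.

Now draw all offsets independently and uniformly. Let $x^0,\dots,x^{k-1}$ be the
points that a procedure simulates, and let $x^k$ be a draw from its reported
distribution $\mu$. Let $A_i$ be the event that $x^i$ agrees with $\theta$ in
digits $0,\dots,i$. Let $F_i$ be the event that $A_i$ occurs and none of
$A_0,\dots,A_{i-1}$ does. We claim that $\Pr(F_i)<2/m$.

Fix $i$. Call an offset \emph{hidden} if its string has length at least $i$ and
begins with $(u_0,\dots,u_{i-1})$. On $F_i$, none of $x^0,\dots,x^{i-1}$ begins
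with this prefix, so none of those simulations involves a hidden offset. Imagine
running the procedure with the same data and the same random choices, but with
all hidden offsets replaced by zero in the answers to its simulations. Call the
point with index $i$ in that run $\tilde x^i$. On $F_i$ we have
$\tilde x^i=x^i$.

For $j\ge i$, the pairs $\big(u_j,s_j(u_0,\dots,u_{j-1})\big)$ are uniform and
mutually independent. They are also independent of the prefix and of the offsets
that are not hidden. The point $\tilde x^i$ is determined by that prefix, those
offsets, the sums $v_i,\dots,v_k$, the noise and the random choices. It
therefore depends on the pair $(u_i,s_i)$ only through $v_i=u_i+s_i$. This sum
takes $2m-1$ values, and each value of $(u_i,v_i)$ has probability at most
$1/m^2$. Digit $i$ of $\tilde x^i$ is thus correct with probability at most
$(2m-1)/m^2<2/m$, which proves the claim.

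If $x^k=\theta$, then one of $F_0,\dots,F_k$ occurs. Hence
\begin{equation}
\Pr(x^k=\theta)<2(k+1)/m=0.08.
\end{equation}
Given the offsets, the data and the procedure's random choices, $\theta$ has
distribution $\piGR$. Replacing a draw from $\piGR$ by a draw from $\mu$ changes
the conditional probability of matching $\theta$ by at most $\TV(\mu,\piGR)$. We
conclude that
\begin{equation}
\E\,\TV(\mu,\piGR)>0.994-0.08>0.9.
\end{equation}
This holds on average over the tables of offsets, so it holds for at least one
of them.

\end{document}
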